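\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Upper and Lower Bounds on the Monopole Density in the $R_{\rm h}=ct$ Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grand unified theories predict far more magnetic monopoles than a hot Big Bang can accommodate. It has been proposed that the linearly expanding $R_{\rm h}=ct$ universe avoids this problem because it retains about $0.1$ monopoles per Hubble volume. That figure comes from causality, however, and is only a lower limit. Here we derive an upper limit. Working in the standard Brownian description of monopoles in a plasma, we bound the capture rate to within a factor of four at any friction, and show that inhomogeneities cannot raise the maximum surviving density by more than a factor of two. The second law of thermodynamics then gives $\Omega_{\rm M}\le3.2\times10^{-6}\,(m/10^{17}\,{\rm GeV})$ for monopoles of mass $m$, whatever their initial distribution and however much entropy was later produced. Linear expansion turns out to be more than is needed: at $m=10^{17}$ GeV, overclosure is avoided whenever the deceleration parameter stays below $0.17$, while it can occur at $0.24$. If all energy densities are non-negative, the $R_{\rm h}=ct$ limit tightens to $\Omega_{\rm M}\lesssim10^{-54}$. If instead the plasma cooled adiabatically from the unification scale, the density today lies between $6\times10^{-30}$ and $8\times10^{-29}$ cm$^{-3}$, independently of $m$. This is over $10^{56}$ times the causal estimate, and within reach of existing searches for catalyzed nucleon decay.
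\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}
The three gauge couplings of the standard model approach one another near $10^{16}$ GeV, suggesting that they descend from a Grand Unified Theory (GUT) with a single gauge group, such as SU(5) \cite{Georgi}. Whichever group is chosen, its breaking must leave a U(1) factor intact, and this guarantees the existence of stable magnetic monopoles \cite{tHooft,Polyakov}, with a typical mass $m\sim10^{17}$ GeV. They form as the Universe cools through the GUT transition \cite{Kibble}. In a radiation-dominated background they annihilate so slowly that the survivors would exceed the critical density by many orders of magnitude \cite{Zeldovich,Preskill}.

The usual remedy is inflation \cite{Guth}. Others modify the particle physics, by invoking a superconducting phase \cite{Langacker}, domain walls \cite{Dvali}, a time-dependent gauge coupling \cite{Perri}, or strong supercooling \cite{GuthTye,Zhang}. Melia \cite{Melia23} has proposed a purely kinematic solution, based on the Friedmann-Lema\^itre-Robertson-Walker (FLRW) cosmology known as the $R_{\rm h}=ct$ universe \cite{MeliaShevchuk}. Its Hubble sphere is comoving, so if the transition created $p\sim0.1$ monopoles per Hubble volume, there would still be only $p$ today.

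The difficulty is that causality supplies only the {\it minimum} number of defects. Continuous transitions can produce enormously more \cite{Zurek,Murayama}, and the plasma also creates pairs thermally \cite{Turner,Liveoak}. To resolve the monopole problem one needs a {\it maximum}, preferably one that does not depend on the unknown details of the transition.

In this paper we derive such a maximum (Eq.~\ref{eq:main}). It holds for every initial monopole distribution, for every cooling history allowed by the second law, and for a range of expansion laws that includes decelerating ones. It establishes Melia's conclusion that monopoles are dynamically irrelevant in $R_{\rm h}=ct$, without assuming that the causal limit is saturated. We also derive a minimum of the same order for adiabatic cooling (Eq.~\ref{eq:band}), which shows that linear expansion alone does not make them undetectable. Both rest on two results in monopole kinetics (Eqs.~\ref{eq:kbounds} and \ref{eq:contract}) that apply in any cosmology and that, to our knowledge, are new. We set $\hbar=c=k_{\rm B}=1$ and normalize the expansion factor to $a(t_0)=1$ today.

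\section{Topological Defects and their Evolution}\label{defects}
The Higgs field cannot order itself over distances greater than the Hubble radius $R_{\rm h}=1/H$, so the density of monopoles at formation satisfies \cite{Kibble,GuthTye,Einhorn}
\begin{equation}
n_{\rm m}(t_{\rm GUT})\ge p\,R_{\rm h}(t_{\rm GUT})^{-3}\;.\label{eq:kibble}
\end{equation}
Throughout, $n_{\rm m}$ is the spatial average of $n_++n_-$, where $n_+$ and $n_-$ are the densities of monopoles and antimonopoles.

For the later evolution we adopt the usual picture \cite{Zeldovich,Preskill}. Opposite magnetic charges $\pm h$ attract with a force $\alpha/r^2$, where $\alpha\equiv h^2/4\pi$. A plasma at temperature $T$ exerts a drag $-bT^2{\bf v}$ on each of them, together with the associated thermal noise. We define
\begin{equation}
x\equiv\frac{m}{T}\;,\qquad r_{\rm c}\equiv\frac{\alpha}{T}\;,\qquad
\gamma\equiv\frac{bT^2}{m}\;,\qquad \mu\equiv\frac{1}{bT^2}\;,
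\end{equation}
the last three being the capture radius, damping rate and mobility. Provided that $H\ll\gamma$ and the gas is dilute ($n_\pm r_{\rm c}^3\ll1$), the densities obey
\begin{gather}
\partial_tn_\pm+3Hn_\pm=\frac{\mu T}{a^2}\nabla^2n_\pm
\mp\frac{\mu h}{a}\nabla\cdot(n_\pm{\bf B})-k\left(n_+n_--n_{\rm eq}^2\right),\label{eq:kinetic}\\
a^{-1}\nabla\cdot{\bf B}=h\,(n_+-n_-)\;.\label{eq:gauss}
\end{gather}
Here $\nabla$ is the comoving gradient and $k(T)$ is the capture coefficient. The term containing $n_{\rm eq}=(mT/2\pi)^{3/2}e^{-x}$ is the pair creation required by detailed balance \cite{Turner}. The divergence-free part of ${\bf B}$ is left arbitrary. Our results are consequences of this kinetic model; we do not attempt to derive the model itself from the gauge theory.

The long-range field of the minimal SU(5) monopole in the hot plasma is hypermagnetic, with $\alpha=1/(4\alpha_Y)\approx17$, where $\alpha_Y$ is the hypercharge coupling near the GUT scale. We use this value in all numerical statements unless noted otherwise. Estimates of the drag run from $b\approx0.7$ \cite{Gates} to $b\approx20$ for standard model fermions, and to about $90$ with additional species \cite{Liveoak}. We therefore take $b$ to be any constant in the range $0.7\le b\le100$.

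Cosmological calculations normally simplify Equation~(\ref{eq:kinetic}) in two ways. First, they take $k\sim h^2/bT^2$ until the mean free path reaches $r_{\rm c}$, at $x=\alpha^2b^2$, and then switch this process off \cite{Preskill,Murayama,Liveoak}. Second, they set $n_+=n_-$ and drop the gradients. The work closest to ours is that of Martins and Ach\'ucarro \cite{Martins}, who obtained scaling laws for such a uniform gas with $a\propto t^\lambda$ and $T\propto1/a$. For $k\propto T^{-2}$, linear expansion lies exactly on the boundary between their regimes of efficient and inefficient annihilation.

Neither simplification is adequate for an upper limit. The first has no error estimate. The second is known to fail for uncharged reactants, which separate into domains of a single species and then annihilate much more slowly \cite{Toussaint}, and monopoles may even be born in clusters of like charge \cite{Rajantie}. Scaling and self-consistent arguments indicate that Coulomb forces restore the uniform decay law at late times \cite{Ispolatov,Ginzburg}, but we need an inequality valid at finite times for arbitrary initial conditions. We remove both simplifications in the next section.

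\section{Monopole Capture and Annihilation}\label{capture}
The rate of Coulomb capture is known in two limits. At strong friction it is set by the drift of the charges toward each other \cite{Langevin}, and at weak friction by the diffusion of their orbital energy \cite{Kramers,Pitaevskii}. For our drag law these limits are, respectively,
\begin{equation}
k_{\rm L}=2\mu h^2=\frac{8\pi\alpha}{bT^2}\;,\qquad
k_{\rm E}=\frac{4\pi}{3}r_{\rm c}^3\gamma=\frac{4\pi\alpha^3b}{3mT}\;.
\end{equation}
Adding the reciprocals of such limits is a familiar interpolation in rate theory \cite{Hanggi}. We shall show that here it gives an upper bound on $k$, and that there is a lower bound of the same form. The method follows the Dirichlet and Thomson principles for non-reversible diffusions \cite{Landim}, though no result from that theory is needed.

Consider the relative motion of a pair. It is classical, since orbits with binding energy $T$ have a principal quantum number $\alpha\sqrt{x}/2\gg1$. We measure lengths in units of $r_{\rm c}$, energies in units of $T$ and velocities in units of $(2T/m)^{1/2}$, so that $k_{\rm L}=4\pi/\gamma$ and $k_{\rm E}=4\pi\gamma/3$. The energy is $E=v^2/2-1/r$, and the equilibrium pair distribution is $f_0=(2\pi)^{-3/2}e^{-E}$. Writing the actual distribution as $f_0(1-\psi)$, the stationary Kramers equation states that the phase-space current
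\begin{equation}
J=f_0\left({\bf v}\psi\,,\;-\frac{\hat{\bf r}}{r^2}\psi-\gamma{\bf X}\right),
\qquad{\bf X}\equiv\nabla_v\psi\;,\label{eq:J}
\end{equation}
has zero divergence. The terms proportional to $\psi$ describe the Hamiltonian flow, which preserves $f_0$ and is tangent to surfaces of constant $E$.

A pair annihilates when it is bound deeply enough for the cores to touch. We therefore set $\psi=1$ for $E\le-W$, where $W$ is of order $x$, and $0\le\psi\le1$ elsewhere. At large separations $\psi$ has the diffusive form ${\rm const}/r+O(r^{-2})$. By definition, $k$ is the flux of $J$ out of the absorbing region. No flux is lost through $r=0$ outside this region, since the flux there through a sphere of radius $r$ is $O(r)$. Terms containing a factor $e^{-W}$ will be dropped.

Let $\langle{\bf U},{\bf V}\rangle\equiv\int f_0\,{\bf U}\cdot{\bf V}\,d^3r\,d^3v$. The divergence theorem gives $\int J\cdot\nabla\psi=-k$. The Hamiltonian part of this integral is a total divergence with vanishing surface terms, so
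\begin{equation}
k=\gamma\|{\bf X}\|^2\;.\label{eq:diss}
\end{equation}
The same flux $k$ crosses every sphere of radius $r>1/W$, and every surface $E=-\epsilon$ with $0<\epsilon<W$. Using ${\bf v}f_0=-\nabla_vf_0$ in the first case, we have
\begin{equation}
k=\oint dS\int d^3v\,f_0\,\hat{\bf r}\cdot{\bf X}
=-\gamma\int\delta(E+\epsilon)\,f_0\,{\bf v}\cdot{\bf X}\,d^3r\,d^3v\;.\label{eq:fluxes}
\end{equation}

We now introduce two trial fields,
\begin{equation}
{\bf Y}_1=\frac{e^{-1/r}}{4\pi r^2}\,\hat{\bf r}\;,\qquad
{\bf Y}_2=-\frac{\bf v}{\Sigma(-E)}\;,
\end{equation}
with ${\bf Y}_2=0$ unless $-W<E<0$, and
\begin{align}
\Sigma(\epsilon)&\equiv\int\delta(E+\epsilon)f_0v^2\,d^3r\,d^3v\nonumber\\
&=16\sqrt{\pi}\,e^{\epsilon}\int_0^{1/\epsilon}r^2\left(\frac1r-\epsilon\right)^{3/2}dr
=\left(\frac{\pi}{\epsilon}\right)^{3/2}e^{\epsilon}\;.
\end{align}
Their norms are
\begin{equation}
\|{\bf Y}_1\|^2=\int_0^\infty\frac{e^{-1/r}}{4\pi r^2}\,dr=\frac{1}{4\pi}\;,\qquad
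\|{\bf Y}_2\|^2=\int_0^\infty\frac{d\epsilon}{\Sigma(\epsilon)}=\frac{3}{4\pi}\;.
\end{equation}
Equation~(\ref{eq:fluxes}) gives $\langle{\bf X},{\bf Y}_1\rangle=k\|{\bf Y}_1\|^2$ and $\langle{\bf X},{\bf Y}_2\rangle=(k/\gamma)\|{\bf Y}_2\|^2$. The two fields are orthogonal, because one is even in ${\bf v}$ and the other odd. Bessel's inequality and Equation~(\ref{eq:diss}) thus imply
\begin{equation}
\frac{k}{\gamma}\ge\frac{k^2}{4\pi}+\frac{3k^2}{4\pi\gamma^2}\;.\label{eq:bessel}
\end{equation}

For the opposite inequality, put $\phi={\bf v}\cdot{\bf Y}_1$ and ${\bf Y}_3=({\bf v}\cdot\nabla_r){\bf Y}_1$, and form the trial current
\begin{equation}
J'=f_0\left({\bf v}\phi\,,\;-\frac{\hat{\bf r}}{r^2}\phi+{\bf Y}_3\right).
\end{equation}
Its divergence is $f_0(\nabla_r\cdot{\bf Y}_1-|{\bf Y}_1|/r^2)=0$, and it carries unit flux through every sphere. At fixed ${\bf v}$ we have $\psi\to1$ as $r\to0$ and $\psi\to0$ as $r\to\infty$, so $\int J'\cdot\nabla\psi=-1$.

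According to Equation~(\ref{eq:J}), the derivative of $\psi$ along the Hamiltonian flow equals $\gamma f_0^{-1}\nabla_v\cdot(f_0{\bf X})$. Substituting this and integrating by parts in ${\bf v}$, we obtain
\begin{equation}
1=\langle\gamma{\bf Y}_1-{\bf Y}_3,{\bf X}\rangle\;.\label{eq:unit}
\end{equation}
The omitted surface term at $E=-W$ is at most $k\max|\phi|=O(kW^{5/2}e^{-W})$, since the flux of $J$ has a single sign there. The field ${\bf Y}_3$ is odd in ${\bf v}$, hence orthogonal to ${\bf Y}_1$, and with $s=1/r$ its norm is
\begin{equation}
\|{\bf Y}_3\|^2=\int e^{1/r}|\nabla_r{\bf Y}_1|^2d^3r
=\int_0^\infty\frac{e^{-s}}{4\pi}\left[(s^2-2s)^2+2s^2\right]ds=\frac{12}{4\pi}\;.
\end{equation}
The Cauchy-Schwarz inequality applied to Equation~(\ref{eq:unit}) now gives $1\le(\gamma^2+12)k/(4\pi\gamma)$. Together with Equation~(\ref{eq:bessel}), this is our first kinetic result: at any friction,
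\begin{equation}
\frac{1}{k_{\rm L}}+\frac{1}{k_{\rm E}}\;\le\;\frac1k\;\le\;\frac{1}{k_{\rm L}}+\frac{4}{k_{\rm E}}\;.\label{eq:kbounds}
\end{equation}
In physical units it reads
\begin{equation}
\frac{8\pi\alpha}{b+24x/(\alpha^2b)}\;\le\;kT^2\;\le\;\frac{8\pi\alpha}{b+6x/(\alpha^2b)}
\;\le\;\frac{4\pi\alpha^2}{\sqrt{6x}}\;,\label{eq:kT2}
\end{equation}
where the last step maximizes over $b$. Thus $k$ has already fallen below $k_{\rm L}/7$ at the conventional cutoff $x=\alpha^2b^2$, and it continues as $1/T$ beyond that point.

We turn next to inhomogeneities. We use a maximum principle, in the spirit of the invariant-region method \cite{Chueh} and of the universal decay estimate for a Coulomb fluid of one sign \cite{Serfaty}. Define the comoving densities $u_\pm=a^3n_\pm$ and $u_{\rm eq}=a^3n_{\rm eq}$, and the time variable
\begin{equation}
\tau(t)=\int_{t_i}^t\frac{k\,dt'}{a^3}\;.
\end{equation}
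Equations~(\ref{eq:kinetic}) and (\ref{eq:gauss}) become
\begin{multline}
\partial_\tau u_\pm=\frac{a\mu}{k}\left(T\nabla^2u_\pm\mp ah\,{\bf B}\cdot\nabla u_\pm\right)\\
-\frac{k_{\rm L}}{2k}\,u_\pm(u_\pm-u_\mp)-u_+u_-+u_{\rm eq}^2\;.\label{eq:u}
\end{multline}
Take any smooth, non-negative solution in a periodic box of any size, and compare it with a solution $y\ge0$ of the uniform equation
\begin{equation}
\frac{dy}{d\tau}=u_{\rm eq}^2-y^2\;.\label{eq:y}
\end{equation}

Let $\Delta(\tau)$ be the maximum of $|u_\pm-y|$ over position and sign. Its right derivative is the largest rate of change among the points where this maximum is attained. Suppose that $u_+-y=\Delta$ at such a point. Then $\nabla u_+=0$ and $\nabla^2u_+\le0$ there, while $|u_--y|\le\Delta$ implies both $u_-\le u_+$ and $u_++u_-\ge2y$. Since $k\le k_{\rm L}$ by Equation~(\ref{eq:kbounds}),
\begin{equation}
\partial_\tau u_+\le u_{\rm eq}^2-\tfrac12u_+(u_++u_-)\le u_{\rm eq}^2-yu_+\;,
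\end{equation}
and subtracting Equation~(\ref{eq:y}) leaves $\partial_\tau(u_+-y)\le-y\Delta$. If instead $y-u_+=\Delta$, then $\nabla^2u_+\ge0$, $u_-\ge u_+$ and $u_++u_-\le2y$. Both inequalities reverse, giving $\partial_\tau(y-u_+)\le-y\Delta$. The argument for $u_-$ is identical, and we arrive at our second kinetic result,
\begin{equation}
\Delta(\tau)\le\Delta(0)\exp\left(-\int_0^\tau y\,d\tau'\right).\label{eq:contract}
\end{equation}

Now choose $y(0)$ to be half of the largest initial value of $u_\pm$, so that $\Delta(0)\le y(0)$. The function $Z=\exp\int_0^\tau y\,d\tau'$ satisfies $Z''=u_{\rm eq}^2Z$, with $Z(0)=1$ and $Z'(0)=y(0)$. Hence $Z'$ is non-decreasing, and Equation~(\ref{eq:contract}) gives
\begin{equation}
\frac{\Delta}{y}\le\frac{Z'(0)}{Z'(\tau)}\le1\;.\label{eq:ratio}
\end{equation}
In particular, $u_\pm\le2y$. Furthermore, $1/\tau+\max u_{\rm eq}$ is a supersolution of Equation~(\ref{eq:y}) that diverges at $\tau=0$, so it exceeds $y$. At every point in space, therefore,
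\begin{equation}
u_\pm\le\frac{2}{\tau}+2\max u_{\rm eq}\;.\label{eq:ceiling}
\end{equation}
The initial conditions have dropped out. Since a dense uniform gas decays as $1/\tau$, this limit cannot be lowered by more than a factor of two when pair creation is negligible.

\section{The $R_{\rm h}=ct$ universe}\label{Rh}
The $R_{\rm h}=ct$ universe is the flat FLRW model whose total energy density and pressure obey $\rho+3P=0$ \cite{MeliaShevchuk}. It expands as $a=t/t_0$, so that $H=H_0/a$. Its observational standing is disputed (see, e.g., refs.~\cite{Melia23,Bilicki,Lewis}), and we take no position on that question. If Equation~(\ref{eq:kibble}) is saturated and the comoving number is conserved, one finds \cite{Melia23}
\begin{equation}
n_{\rm m}(t_0)\sim pH_0^3\approx4\times10^{-86}\;{\rm cm}^{-3}\;,\label{eq:Melia}
\end{equation}
for $H_0=67.4$ km s$^{-1}$ Mpc$^{-1}$ \cite{Planck}.

The expansion law does not fix the temperature, and two very different thermal histories have been paired with it. In one, radiation and dark energy maintain a fixed ratio at early times, so that $T\propto a^{-1/2}$ and entropy is continually produced \cite{MeliaFatuzzo,Melia21}. In the other, used in most studies of coasting cosmologies, the plasma cools adiabatically \cite{Lewis,Sethi,Benoit}. The radiation density then exceeds $3H^2/8\pi G$ at redshifts $z\gtrsim140$, so this second history requires either a component with negative energy or a modified Friedmann equation.

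We can treat both histories, everything between them, and other expansion laws as well, by assuming only the following.
\begin{enumerate}
\item[(i)] The GUT transition is complete by the time $t_i$ at which $T=T_i\equiv m/100$, and $T$ decreases thereafter. The model of \S~\ref{defects} applies from $T_i$ down to $T_e\equiv10^{-10}m$, with a constant number $g$ of relativistic degrees of freedom.
\item[(ii)] The entropy of the plasma per comoving volume never decreases.
\item[(iii)] Between $T_i$ and $T_e$, the expansion rate satisfies $H\le H_0a^{-(1+q)}$ for some constant $0\le q\le2$.
\end{enumerate}
For $m=10^{17}$ GeV, condition (i) allows the transition to end at a tenth of the unification scale. Condition (iii) holds if the deceleration parameter, $-1-d\ln H/d\ln a$, has never exceeded $q$ since $t_i$. The $R_{\rm h}=ct$ universe, and every other model that never decelerates, satisfies it with $q=0$.

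Condition (ii) has two consequences between $T_i$ and $T_e$:
\begin{equation}
d\ln a\ge-d\ln T\;,\qquad aT\le\theta_0\equiv(g_0/g)^{1/3}\,T_0\;.\label{eq:second}
\end{equation}
With $T_0=2.7255$ K, $g_0=3.91$ and $g=106.75$, we have $\theta_0=7.8\times10^{-14}$ GeV, and
\begin{equation}
\theta_0/H_0=5.4\times10^{28}\;,\qquad H_0\theta_0^2=1.14\times10^{-27}\;{\rm cm}^{-3}\;.\label{eq:units}
\end{equation}
Other choices of $g_0$ and $g$ rescale the latter as $(g_0/g)^{2/3}$.

\section{GUT Monopoles in the $R_{\rm h}=ct$ universe and Beyond}\label{GUTmonopoles}
Applying condition (iii), and then both parts of Equation~(\ref{eq:second}), the value of $\tau$ reached at $T_e$ satisfies
\begin{equation}
\tau\ge\frac{1}{H_0}\int k\,a^{q-2}\,d\ln a
\ge\frac{\theta_0^{\,q-2}}{H_0}\int_{T_e}^{T_i}k\,T^{1-q}\,dT\;.\label{eq:tau}
\end{equation}
Both steps are equalities for adiabatic cooling with constant $q$, which is therefore the least favorable history. Next we use $T^{-q}\ge T_i^{-q}$, and define the pure number
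\begin{equation}
K\equiv\int_{T_e}^{T_i}kT\,dT\;\ge\;\frac{8\pi\alpha}{b}
\ln\frac{1+\alpha^2b^2/(24x_i)}{1+\alpha^2b^2/(24x_e)}\;,\label{eq:K}
\end{equation}
where the inequality comes from Equation~(\ref{eq:kT2}), with $x_i=100$ and $x_e=10^{10}$. The right-hand side equals $35$ at $b=0.7$ and $30.3$ at $b=100$, with a single maximum in between, and it increases with $\alpha$. Thus $K>30$ for all the drag coefficients considered and all $\alpha\ge17$.

Pair creation is negligible below $T_i$, because $u_{\rm eq}\le\theta_0^3(x_i/2\pi)^{3/2}e^{-x_i}\approx10^{-13}H_0\theta_0^2$. Below $T_e$ the comoving number can only fall. Equation~(\ref{eq:ceiling}) then gives our main result,
\begin{equation}
n_{\rm m}(t_0)\le\frac{4H_0\theta_0^2}{K}\left(\frac{T_i}{\theta_0}\right)^{q}\;,\label{eq:main}
\end{equation}
for every initial distribution and every history satisfying (i)--(iii). A transition that ends later is covered by the same formula, with a lower $T_i$ and the correspondingly smaller $K$.

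For the $R_{\rm h}=ct$ universe, writing $\Omega_{\rm M}$ for the monopole mass density in units of the critical density $4.8\times10^{-6}$ GeV cm$^{-3}$,
\begin{equation}
n_{\rm m}(t_0)\le1.6\times10^{-28}\;{\rm cm}^{-3}\;,\qquad
\Omega_{\rm M}\le3.2\times10^{-6}\left(\frac{m}{10^{17}\;{\rm GeV}}\right).\label{eq:Rhct}
\end{equation}
Histories that violate the requirement $H\ll\gamma$ do not escape this limit. If $H>10^{-5}\gamma$ at any moment between $T_i$ and $T_e$, then $a_iT_i\le aT=H_0T/H<10^5x_eH_0/b$. Monopole cores cannot overlap, so $n_{\rm m}(t_i)\lesssim m^3$. Dilution alone then leaves $n_{\rm m}(t_0)\lesssim(x_ia_iT_i)^3<3\times10^{51}H_0^3$, five orders of magnitude below Equation~(\ref{eq:Rhct}).

This margin leaves room for deceleration. For $m=10^{17}$ GeV we have $\ln(T_i/\theta_0)=64.7$, so Equation~(\ref{eq:main}) becomes
\begin{equation}
\Omega_{\rm M}\le3.2\times10^{-6}\,e^{64.7q}\;.\label{eq:q}
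\end{equation}
For all $q\le0.17$ this is less than $0.2$, and thus below the matter density $\Omega_{\rm m}=0.315$ \cite{Planck}. Conversely, take adiabatic cooling with constant $q<1/2$ and a dense, uniform initial gas, for which $n_{\rm m}(t_0)\to2/\tau$. Even if capture continues indefinitely, the last inequality in Equation~(\ref{eq:kT2}) restricts $\tau$ to
\begin{equation}
\tau\le\frac{1}{H_0\theta_0^2}\left(\frac{\theta_0}{T_i}\right)^{q}
\frac{4\pi\alpha^2}{\sqrt{6x_i}\,(1/2-q)}\;.
\end{equation}
At $q=0.24$ this gives $\Omega_{\rm M}>0.45$, whatever the drag. The largest deceleration parameter that guarantees the absence of overclosure therefore lies in the interval
\begin{equation}
0.17<q_{\rm crit}<0.24\;.
\end{equation}

It follows that the monopole and horizon problems are not equivalent. With constant $q=0.17$, the comoving particle horizon at $z=1090$ is a fraction $a^q/(1-a^q)=0.44$ of the comoving distance to that redshift. Opposite sides of the sky were then causally disconnected, yet monopoles do not overclose this universe.

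Returning to $R_{\rm h}=ct$, we now ask how closely Equation~(\ref{eq:Rhct}) is approached in the two thermal histories of \S~\ref{Rh}. Suppose first that the Friedmann equation holds and every energy density is non-negative, as in refs.~\cite{MeliaFatuzzo,Melia21}. No capture rate is needed in this case. Neither the monopoles nor the radiation can exceed the total energy density at $t_i$, so
\begin{equation}
m\,n_{\rm m}(t_i)\le\frac{3H_i^2}{8\pi G}\;,\qquad
H_i\ge\left(\frac{4\pi^3gG}{45}\right)^{1/2}T_i^2\;.
\end{equation}
For $m=10^{17}$ GeV the second condition reads $H_i\ge1.4\times10^{12}$ GeV. Later pair creation is suppressed by $e^{-2x_i}=e^{-200}$. Diluting by $a_i^3=(H_0/H_i)^3$, we find
\begin{equation}
\Omega_{\rm M}\le\frac{H_0}{H_i}\lesssim10^{-54}\;,\qquad
\frac{4\pi}{3}R_{\rm h}(t_0)^3\,n_{\rm m}(t_0)\le\frac{1}{2GmH_i}<6\times10^{8}\;.\label{eq:positive}
\end{equation}
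Fewer than a billion monopoles occupy the entire Hubble volume, so in this history the undetectability asserted in ref.~\cite{Melia23} holds for any formation mechanism. The same inequalities show, however, that the comoving entropy must have grown since $t_i$ by a factor $(\theta_0/a_iT_i)^3\ge4\times10^{77}$. As in inflation, the extreme dilution is accompanied by an enormous production of entropy.

Suppose instead that $aT=\theta_0$, and that the broken phase was established while $T\ge m/60$. This is expected without strong supercooling, since $m/T\sim20$ at a typical GUT transition \cite{Liveoak}. We measure comoving densities in units of $H_0\theta_0^2$, and $\tau$ in the inverse units, so that
\begin{equation}
d\tau=kT^2\,\frac{dx}{x}\;,\qquad
u_{\rm eq}=\frac{\theta_0}{H_0}\left(\frac{x}{2\pi}\right)^{3/2}e^{-x}\;,
\end{equation}
and apply the kinetic model from $x=60$ onward.

Between $x=60$ and $65$ we have $u_{\rm eq}\ge106$, while Equation~(\ref{eq:kT2}) gives $kT^2\ge4.27$, so $\tau$ advances by at least $0.34$. Comparison with the solution for constant $u_{\rm eq}$ shows that, at $x=65$,
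\begin{equation}
y\ge106\tanh36>100\;,\qquad Z'\ge Z'(0)\cosh36\;.
\end{equation}
By Equation~(\ref{eq:ratio}), $u_\pm$ thereafter equals $y$ everywhere to one part in $10^{15}$. This is true even if the transition itself made no monopoles at all. The expansion is so slow that thermal pair creation erases the initial state.

From then on $d(1/y)/d\tau\le1$, and by Equation~(\ref{eq:kT2}) the remaining increase in $\tau$ is at most
\begin{equation}
\int_{65}^\infty\frac{4\pi\alpha^2}{\sqrt{6x}}\,\frac{dx}{x}=\frac{8\pi\alpha^2}{\sqrt{390}}=367.8\;.
\end{equation}
Hence $y$ never drops below $1/368$. On the other hand, Equation~(\ref{eq:K}) and the supersolution used in \S~\ref{capture} show that it ends below $1/30$. Since $n_{\rm m}(t_0)=2y$, restoring the units gives
\begin{equation}
6\times10^{-30}\;{\rm cm}^{-3}\;\le\;n_{\rm m}(t_0)\;\le\;8\times10^{-29}\;{\rm cm}^{-3}\;.\label{eq:band}
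\end{equation}
This interval is independent of the monopole mass and of the order of the transition, and it covers the whole range of $b$. Its lower end exceeds Equation~(\ref{eq:Melia}) by a factor of more than $10^{56}$. The number per Hubble volume is of order $(R_{\rm h}\theta_0)^2/K$, and so scales with the area of the horizon.

The effects omitted from Equation~(\ref{eq:band}) are small. The gas is extremely dilute during capture, with $n_\pm r_{\rm c}^3\sim10^{-26}$. The charge and drag change at the electroweak transition, but $k\le k_{\rm E}$ limits the contribution to $\tau$ from $T<1$ TeV to less than $10^{-6}$ for $m=10^{17}$ GeV. Radiative capture, with $k\sim(\alpha/m)^2x^{9/10}$ \cite{Preskill,Liveoak}, adds an amount of order $3$ to the $368$ above. The lower limit also survives for $\alpha$ as large as $40$, the unscreened SU(5) value, provided that $b\ge20$: the middle inequality in Equation~(\ref{eq:kT2}) then replaces $368$ by $373$. As is customary, we ignore annihilation inside stars and other bound objects.

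\section{Conclusion}\label{conclusion}
Within the standard kinetic description, the absence of a monopole overabundance in $R_{\rm h}=ct$ no longer rests on an assumption about how many monopoles were formed. It follows from Coulomb capture and the second law. For $m=10^{17}$ GeV it extends to every cosmology whose deceleration parameter stays below $0.17$, so it does not by itself single out the condition $\rho+3P=0$.

Whether the survivors can be seen depends on the thermal history. With non-negative energy densities they cannot. With adiabatic cooling, an unclustered population moving at the conventional speed $v=10^{-3}c$ has a flux $F=n_{\rm m}v/4\pi$ in the range
\begin{equation}
1.4\times10^{-23}\le\frac{F}{{\rm cm}^{-2}\,{\rm s}^{-1}\,{\rm sr}^{-1}}\le2\times10^{-22}\;.
\end{equation}
This is far below the direct limit of $1.4\times10^{-16}$, in the same units, set by MACRO \cite{MACRO}. But monopoles trapped in the Sun can catalyze proton decay \cite{Rubakov,Callan}. From the absence of the resulting neutrinos, Super-Kamiokande obtained $F\,(\sigma_0/1\,{\rm mb})<6.3\times10^{-24}$ at 90\% confidence, for this speed, $m\lesssim10^{17}$ GeV and a $\pi^+$ branching fraction of $0.5$ \cite{SuperK}. Here $\sigma_0$ normalizes the catalysis cross section.

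The entire predicted range lies above that limit for the benchmark $\sigma_0=1$ mb, and consistency requires $\sigma_0\lesssim0.5$ mb. We do not regard this as an exclusion, since both $\sigma_0$ and the local velocity distribution are uncertain. Because the density is bounded from below, however, improved solar and neutron-star searches \cite{Mukhopadhyay} can test adiabatic linear expansion from the GUT scale for any given catalysis cross section. A detection of GUT monopoles would, conversely, contradict Equation~(\ref{eq:positive}) and the version of $R_{\rm h}=ct$ that leads to it.

\end{document}
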